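\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\begin{document}
\title{On Hilbert's irreducibility theorem and the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f(X,T_1,\ldots,T_s)$ be an irreducible integer polynomial with Galois
group $G$ over $\Q(T_1,\ldots,T_s)$, and let $K$ be a subgroup of $G$.
Castillo and Dietmann showed that $f$ acquires the group $K$ at no more than
$O_{f,\varepsilon}(H^{s-1+|G/K|^{-1}+\varepsilon})$ integer specialisations
of height at most $H$. We give a short, self-contained proof by the box
principle, which uses no sieve, no resolvent attached to $K$ and no earlier
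bound for points on curves. It also replaces $H^\varepsilon$ by $\log H$.
\end{abstract}
\maketitle

\section{Introduction}
Hilbert's Irreducibility Theorem \cite{Hi} implies that the Galois group of a
polynomial depending on parameters survives most integer specialisations of
these parameters. The question we consider is how rarely the group can drop to
a prescribed subgroup. Write $\bT=(T_1,\ldots,T_s)$, let $f\in\Z[X,\bT]$ be
irreducible of degree $n\ge1$ in $X$, and let $G$ be its Galois group over
$\Q(\bT)$. For $\bt\in\Z^s$ let $G_\bt$ be the Galois group of $f(X,\bt)$ over
$\Q$, and for a subgroup $K$ of $G$ put
\[
  N_f(H;K)=\#\{\bt\in\Z^s:\ |\bt|\le H,\ G_\bt\cong K\}.
\]
Throughout, $|\bt|=\max|t_i|$, we assume $H\ge2$, and irreducibility is meant
over $\Q$. Castillo and Dietmann \cite[Theorem 1]{CD} proved that
\begin{equation}\label{eq:CD}
  N_f(H;K)\ll_{f,\varepsilon}H^{s-1+|G/K|^{-1}+\varepsilon}
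\end{equation}
for every $\varepsilon>0$. Our aim is a simpler proof of \eqref{eq:CD}, and it
costs nothing to obtain slightly more.

\begin{theorem}\label{thm:main}
For every subgroup $K$ of $G$ we have
\[
  \#\{\bt\in\Z^s:\ |\bt|\le H,\ |G_\bt|\le|K|\}
  \ll_f H^{s-1+|G/K|^{-1}}\log H.
\]
In particular, the same bound holds for $N_f(H;K)$.
\end{theorem}

Since only the order of $G_\bt$ is involved, it does not matter whether
$G_\bt$ is compared with $K$ up to isomorphism or up to conjugacy.

Before \cite{CD}, Cohen \cite{Co} had reached the exponent $s-\frac12$ for all
proper subgroups by the large sieve. The exponent in \eqref{eq:CD} was known
for normal subgroups through Zywina's use of the larger sieve \cite{Zy}, and
for the generic monic polynomial through work of Dietmann \cite{Di}. More
recently, Paredes and Sasyk \cite[Theorem 1.4]{PS} removed the factor
$H^\varepsilon$ altogether when $s=1$, over any number field, and Viglino
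\cite{Vi} treated the generic polynomial over number fields. Both rely on
subgroup resolvents and the determinant method. A recent account of the
subject is in \cite[\S2]{BPW}.

The proof of \eqref{eq:CD} in \cite{CD} constructs a resolvent for $K$ and
counts its integer roots by induction on $s$. The induction draws on three
substantial results: the bound of Browning and Heath-Brown \cite{BH} for
curves in lopsided boxes, Cohen's theorem, and Hilbert's theorem itself. We
need none of these. Our main observation is that counting \emph{factors of a
given degree} is no harder than counting integer roots, and that this makes it
unnecessary to detect $K$ at all. For $F\in\Z[Z,\bT]$, monic in $Z$, let
\begin{align*}
  M_F(H;e)=\#\{\bt\in\Z^s:\ &|\bt|\le H\text{ and }F(Z,\bt)\text{ has}\\
  &\text{a monic factor of degree $e$ in }\Z[Z]\}.
\end{align*}

\begin{theorem}\label{thm:factor}
Let $F\in\Z[Z,\bT]$ be irreducible and monic of degree $m$ in $Z$, and let
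$1\le e\le m$. Then
\[
  M_F(H;e)\ll_F H^{s-1+e/m}\log H.
\]
\end{theorem}

The polynomial $Z^m-T_1$ shows that the exponent is best possible when $e$
divides $m$. The case $e=1$, with $H^\varepsilon$ for $\log H$, is
\cite[Lemma 7]{CD}. Theorem \ref{thm:main} follows on taking for $F$ the
minimal polynomial of a primitive element of the splitting field of $f$, so
that $m=|G|$ and $e\le|K|$.

The two corollaries in \cite{CD} carry over. Suppose that $n\ge2$, and let
$\delta_G$ and $\gamma_G$ be the largest values of $|G/K|^{-1}$ as $K$ runs
over the proper and the intransitive subgroups of $G$, respectively.

\begin{corollary}\label{cor}
Among the $\bt\in\Z^s$ with $|\bt|\le H$, there are
$O_f(H^{s-1+\delta_G}\log H)$ for which $G_\bt\not\cong G$, and
$O_f(H^{s-1+\gamma_G}\log H)$ for which $f(X,\bt)$ is reducible.
\end{corollary}

Apart from basic algebra, the proofs of the theorems use only Hensel's lemma
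and Bertrand's postulate. Several of the ideas are borrowed, however. Sorting
points into classes modulo an auxiliary prime, with one auxiliary curve for
each class, is the plan of Heath-Brown's $p$-adic version \cite{HB} of the
method of Bombieri and Pila \cite{BP}. Auxiliary curves of degree about
$\log H$ appear in Pila \cite{P2}, and the filtration by powers of a local
ideal in Salberger \cite{Sa}. Forcing a small polynomial to vanish by
divisibility by a high power of the modulus is Coppersmith's device \cite{Cp};
see \cite{CHHS} for its use at algebraic integers. In the real setting,
determinants were replaced by a Thue--Siegel argument by Wilkie; see
\cite[\S4]{Ha}. Lemma \ref{lem:line} is a form of Bertini's theorem, and its
proof by Hensel lifting follows an idea of Kaltofen \cite{Ka}. Reducing a
point count to curves by generic slicing goes back at least to Pila \cite{P1}.

Section \ref{sec:resolvent} recalls the classical resolvent of Galois, and
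section \ref{sec:count} contains the counting. The theorems are deduced in
section \ref{sec:theorems} and the corollary in section \ref{sec:cor}.

\section{The Galois resolvent}\label{sec:resolvent}
Let $a_0(\bT)$ be the coefficient of $X^n$ in $f$.

\begin{lemma}\label{lem:resolvent}
There is an irreducible $F\in\Z[Z,\bT]$, monic of degree $|G|$ in $Z$, such
that for every $\bt\in\Z^s$ with $a_0(\bt)\ne0$ the roots of $F(Z,\bt)$ lie in
the splitting field of $f(X,\bt)$.
\end{lemma}
\begin{proof}
Replacing $f$ by $a_0^{n-1}f(X/a_0,\bT)$ changes none of the splitting fields
concerned, so we may take $f$ to be monic, with roots
$\alpha_1,\ldots,\alpha_n$. Choose $c_i\in\Z$ such that $\sum c_i\alpha_i$
generates the splitting field over $\Q(\bT)$, and let $F$ be the minimal
polynomial of this element. It has degree $|G|$ and divides
\[
  \Phi(Z,\bT)=\prod_{\sigma\in S_n}
  \Bigl(Z-\sum_{i=1}^nc_i\alpha_{\sigma(i)}\Bigr).
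\]
By the theorem on symmetric functions, the coefficients of $\Phi$ are integer
polynomials in those of $f$. Hence $\Phi\in\Z[Z,\bT]$, and $\Phi(Z,\bt)$ is the
same product formed with the roots of $f(X,\bt)$. By Gauss's lemma, $F$ lies in
$\Z[Z,\bT]$ and divides $\Phi$ there, so $F(Z,\bt)$ divides $\Phi(Z,\bt)$.
\end{proof}

\section{Counting factors along curves and lines}\label{sec:count}
We begin with a single parameter, which we call $U$.

\begin{lemma}\label{lem:index}
Let $g\in\Z[Z,U]$ be monic in $Z$, let $u_0\in\Z$, and let $p$ be a prime
modulo which $g(Z,u_0)$ is separable. Let $q_0\in\Z[Z]$ be a monic factor of
$g(Z,u_0)$ of degree $e$. Then the ideal $J=(p,\,U-u_0,\,q_0)$ of the ring
$R=\Z[Z,U]/(g)$ satisfies
\[
  |R/J^L|\le p^{eL(L+1)/2}\qquad(L\ge1).
\]
\end{lemma}
\begin{proof}
The ring $R/(p,U-u_0)=\F_p[Z]/(g(Z,u_0))$ is a product of fields, so each of
its ideals equals its own square. Thus $J=(p,U-u_0)+J^2$. It follows that
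$J^l/J^{l+1}$ is generated over $R/J$ by the $l+1$ elements
$p^i(U-u_0)^{l-i}$, where $0\le i\le l$. Since $R/J=\F_p[Z]/(q_0)$ has $p^e$
elements, $|J^l/J^{l+1}|\le p^{e(l+1)}$. Now multiply over $0\le l<L$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $g\in\Z[Z,U]$ be irreducible, monic of degree $m$ in $Z$ and of degree at
most $d$ in $U$, with coefficients at most $H^A$ in modulus. Then for
$1\le e\le m$ we have
\[
  M_g(H;e)\ll_{m,d,A}H^{e/m}\log H.
\]
\end{lemma}
\begin{proof}
Implied constants may depend on $m$, $d$ and $A$. The discriminant $\Delta(U)$
of $g$ with respect to $Z$ is not zero, and we discard its $O(1)$ roots. As
$H\ge2$, there is a positive integer $B\ll1$ such that, for $|u|\le H$, both
$\Delta(u)$ and the complex roots of $g(Z,u)$ are at most $H^B$ in modulus.
Put
\[
  P=16\exp(2B)\,H^{e/m}.
\]

We count pairs $(u,q)$, where $u\in\Z$, $|u|\le H$, $\Delta(u)\ne0$ and
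$q\in\Z[Z]$ is a monic factor of $g(Z,u)$ of degree $e$. Since $P>H^{1/m}$, at
most $Bm$ primes exceeding $P$ divide $\Delta(u)$. So one of the first $Bm+1$
primes $p>P$ does not, and by Bertrand's postulate these primes are $O(P)$.
For each of them, sort the pairs with $p\nmid\Delta(u)$ into classes according
to the reductions of $u$ and $q$ modulo $p$. There are at most $2^mp$ classes,
because $g(Z,u)$ has at most $2^m$ monic divisors in $\F_p[Z]$. Altogether
$O(H^{e/m})$ classes cover all pairs, and it suffices to show that only
$O(\log H)$ values of $u$ occur in each.

Fix a class and a pair $(u_0,q_0)$ in it, and let $R$ and $J$ be as in Lemma
\ref{lem:index}. Put
\[
  k=\lceil\log H\rceil,\qquad L=mk,\qquad D=m(ek+1),\qquad
  Y=\frac{p^L}{DH^{Bm}}.
\]
From $D=eL+m$ and $e\le m\le L$ we get $e(L+1)\le D\le L^2+L\le4^L$. Hence
\[
  p^{L/2}>P^{L/2}=4^L\exp(Bmk)H^{ek/2}\ge DH^{Bm}H^{ek/2},
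\]
that is, $YH^{-ek/2}>p^{L/2}$. Consider the polynomials
\[
  \sum_{i=0}^{ek}\sum_{j=0}^{m-1}c_{ij}U^iZ^j,\qquad
  c_{ij}\in\Z,\quad 0\le c_{ij}<YH^{-i}.
\]
They have $D$ coefficients, and the mean value of $i$ is $ek/2$. Their number
is therefore at least
\[
  (YH^{-ek/2})^D>p^{DL/2}\ge p^{eL(L+1)/2}\ge|R/J^L|.
\]
By the box principle, two of them have the same image in $R/J^L$. Their
difference $h$ is a non-zero polynomial whose image in $R$ lies in $J^L$, and
whose coefficient of $U^iZ^j$ is less than $YH^{-i}$ in modulus.

Let $(u,q)$ be any pair in the class and $z$ a complex root of $q$. Evaluation
at $(z,u)$ is a homomorphism $R\to\Z[z]$. It maps $J$ into $p\Z[z]$, because
$p$ divides both $u-u_0$ and $q_0(z)=(q_0-q)(z)$. So $h(z,u)/p^L$ is an
algebraic integer. On the other hand, every conjugate $z'$ of $z$ is a root of
$g(Z,u)$, whence
\[
  |h(z',u)|<DYH^{Bm}=p^L.
\]
The norm of $h(z,u)/p^L$ is thus an integer of modulus less than $1$, and we
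conclude that $h(z,u)=0$.

Consequently $u$ is a root of the resultant of $g$ and $h$ with respect to
$Z$. This resultant is not zero, as $g$ is irreducible and $\deg_Zh<m$. Its
degree is at most $m(ek+d)\ll\log H$, as required.
\end{proof}

To pass to several parameters we cover the box by lines on which $F$ stays
irreducible. We use Hensel's lemma in the following form
\cite[Theorem 7.18]{Ei}: if $F\in\Q[[\bT]][Z]$ is monic and
$F(Z,\mathbf0)=q_1q_2$ with $q_1,q_2\in\Q[Z]$ monic and coprime, then
$F=Q_1Q_2$ for unique monic $Q_i\in\Q[[\bT]][Z]$ with $Q_i(Z,\mathbf0)=q_i$.

\begin{lemma}\label{lem:line}
Let $F\in\Z[Z,\bT]$ be irreducible, monic of degree $m$ in $Z$ and of total
degree at most $d\ge1$ in $\bT$. If $\bt\in\Z^s$ and $F(Z,\bt)$ is separable,
then there is $\bv\in\Z^s$ with $v_1=1$ and $|\bv|\le2^{m+1}d$ such that
$F(Z,\bt+U\bv)$ is irreducible in $\Q[Z,U]$.
\end{lemma}
\begin{proof}
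After a translation, $\bt=\mathbf0$. There are fewer than $2^m$ factorisations
$F(Z,\mathbf0)=q_1q_2$ into non-constant monic rational polynomials, and each
lifts to a factorisation $F=Q_1Q_2$ over $\Q[[\bT]]$.

We claim that some coefficient of $Q_1$ or $Q_2$ has a non-zero homogeneous
part $w(\bT)$ with $d<\deg w\le2d$. If not, let $\widetilde Q_i$ consist of the
terms of $Q_i$ of degree at most $d$ in $\bT$. Then
$F-\widetilde Q_1\widetilde Q_2$ has no terms of degree at most $2d$ in $\bT$,
and it clearly has none of higher degree. So $F=\widetilde Q_1\widetilde Q_2$,
contrary to irreducibility.

Choose one such $w$ for each factorisation. Their product is a non-zero form
of degree at most $2^{m+1}d$, so it is non-zero at some
$\bv=(1,v_2,\ldots,v_s)$ with integers $0\le v_i\le2^{m+1}d$. Suppose that
$F(Z,U\bv)=g_1g_2$ with non-constant $g_i\in\Q[Z,U]$, which we may take to be
monic of positive degree in $Z$. Setting $U=0$ gives one of our factorisations
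$q_1q_2$, and uniqueness of the lift over $\Q[[U]]$ gives $g_i=Q_i(Z,U\bv)$.
Then a coefficient of $g_1$ or $g_2$ contains the term $w(\bv)U^{\deg w}$. This
is impossible, since factors of $F(Z,U\bv)$ have degree at most $d$ in $U$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:factor}}
\label{sec:theorems}
We prove Theorem \ref{thm:factor} first. The discriminant of $F$ with respect
to $Z$ is a non-zero polynomial, so it vanishes at $O_F(H^{s-1})$ of the
$\bt$ counted by $M_F(H;e)$. For each of the others take $\bv$ from Lemma
\ref{lem:line} and write $\bt=\ba+t_1\bv$. The integer vector $\ba$ has first
coordinate $0$ and satisfies $|\ba|\ll_FH$, so only $O_F(H^{s-1})$ pairs
$(\ba,\bv)$ arise. For each of them the polynomial
\[
  g(Z,U)=F(Z,\ba+U\bv)
\]
is irreducible, being a translate of $F(Z,\bt+U\bv)$. Its coefficients are at
most $H^A$ in modulus, for some $A$ depending only on $F$, and $t_1$ is counted
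by $M_g(H;e)$. By Lemma \ref{lem:curve}, each pair $(\ba,\bv)$ accounts for
$O_F(H^{e/m}\log H)$ vectors $\bt$. This proves Theorem \ref{thm:factor}.

For Theorem \ref{thm:main}, discard the $O_f(H^{s-1})$ vectors with
$a_0(\bt)=0$ and take $F$ from Lemma \ref{lem:resolvent}. If $|G_\bt|\le|K|$,
then any root of $F(Z,\bt)$ is an algebraic integer lying in a number field of
degree at most $|K|$. Its minimal polynomial is a monic integer factor of
$F(Z,\bt)$ of some degree $e\le|K|$. By Theorem \ref{thm:factor} with $m=|G|$,
the number of such $\bt$ is at most
\[
  \sum_{e=1}^{|K|}M_F(H;e)\ll_fH^{s-1+|K|/|G|}\log H,
\]
which completes the proof.

\section{Proof of Corollary \ref{cor}}\label{sec:cor}
With $O_f(H^{s-1})$ exceptions, $f(X,\bt)$ is separable of degree $n$. For such
$\bt$ it is classical that, with a suitable numbering of the roots, the
permutation group $G_\bt$ is a subgroup $K$ of $G$; see
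\cite[Chapter VII, \S2]{La}. This subgroup is proper if $G_\bt\not\cong G$, and
intransitive if $f(X,\bt)$ is reducible. It remains to apply Theorem
\ref{thm:main} to each of the finitely many possible $K$.

\end{document}
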